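\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Gt}{\tilde G}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\wtF}{\mathrm{wt}^\dagger_{\mathrm{Fock}}}
\newcommand{\bw}{\mathsf w}
\newcommand{\bb}{\mathsf b}
\newcommand{\be}{\mathsf e}
\newcommand{\bface}{\mathsf f}
\newcommand{\wg}{\mathfrak w}
\newcommand{\dam}{\mathbf d}
\newcommand{\En}{\mathcal E}
\newcommand{\Fl}{\mathcal C}
\newcommand{\X}{\mathcal X}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\val}{val}
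\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Log}{Log}

\begin{document}

\title[A short proof of the tropical Fock formula]
{A short proof that Fock's inverse spectral transform commutes with tropicalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
George proved that Fock's inverse of the dimer spectral transform commutes
with tropicalization by finding the asymptotics of each transcendental
ingredient of Fock's formula. We give a short proof that needs none of these
asymptotics. We tropicalize the rational functions in the kernel of the
Kasteleyn matrix and compare them with the tropical theta function, written in
terms of the least energy of a flow on a graph. The comparison consists of a
count of ovals and a path reversal. We also find the term required for
homologically nontrivial cycles, and prove the tropical Fay identity for every
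plane metric graph.
\end{abstract}

\maketitle

\section{Introduction}

The spectral transform of Kenyon--Okounkov~\cite{KO} sends positive edge
weights on a bipartite torus graph to a Harnack curve with a divisor. It
linearizes the integrable systems of Goncharov--Kenyon~\cite{GK}, and
Fock~\cite{Fock} wrote its inverse in terms of theta functions.
George~\cite{Geo} recently showed that if the weights are Puiseux series, then
their valuations are given by the tropical analogue of Fock's formula.

The proof in~\cite{Geo}, the only earlier one we know, takes the limit of
Fock's formula one factor at a time. It puts the spectral curves in plumbing
coordinates and builds a symplectic basis suited to the degeneration. Starting
from the variational formulas of Hu--Norton~\cite{HN}, it then estimates the
period matrix, the Abel map, the differentials of the third kind, the Riemann
constants and the theta function. The period estimates have a precursor in
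work of Iwao~\cite{Iwao}.

In this paper, we do without these constructions and estimates. The ratio of
two consecutive edge weights at a black vertex is, up to sign, the value of a
rational function at a point at infinity of the spectral curve. The
tropicalization of a rational function is determined, up to a constant, by its
zeros and poles. We compare it with the tropical theta function in three steps.
\begin{enumerate}
\item Completing a square expresses the tropical theta function through the
least energy of a half-integer flow with prescribed boundary.
\item Harnack's inequality bounds from below the number of points of a
standard divisor that tropicalize into a subgraph.
\item This bound lets us move a source of the flow from one point at infinity
to another without changing the least energy.
\end{enumerate}
Like~\cite{Geo}, we use the classical theory of a single spectral curve
(Theorem~\ref{thm:classical}) and the toric degeneration that defines the
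tropical spectral data. From~\cite{Geo} itself we take only definitions and an
example.

Several of the ideas have earlier sources. Tropical theta functions, their
relation to nearest lattice points, and break divisors are due to
Mikhalkin--Zharkov~\cite{MZ}. Step~(3) adapts the description of break divisors
by orientations and path reversals given by
An--Baker--Kuperberg--Shokrieh~\cite{ABKS} and Backman~\cite{Backman}. We use
flows in place of orientations because step~(2) gives only some of the
inequalities that characterize break divisors. Lemma~\ref{lem:special}(a) is
the usual specialization of a principal divisor, as in Baker~\cite{Baker}.

\subsection{Main results}

Let $G$ be a minimal bipartite graph on the torus and $\Gt$ its lift to the
plane. A wedge $\wg$ is a pair of consecutive edges at a black vertex of $\Gt$.
It comes with zig-zag paths $\alpha,\beta_\pm$ and faces $\bface_\pm$. Its
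tropical Fock weight is
\begin{equation}\label{eq:fock}
\wtF(\wg)=
\theta\bigl(\mu(\dam^\dagger(\bface_-)-D^\dagger)+\Delta\bigr)
-\theta\bigl(\mu(\dam^\dagger(\bface_+)-D^\dagger)+\Delta\bigr)
-\int_{v_0}^{\alpha^\dagger}\omega_{\beta_+^\dagger-\beta_-^\dagger}.
\end{equation}
Here $\dagger$ denotes tropicalization, $D$ is the spectral divisor and $\dam$
is the discrete Abel map. The symbols $\theta,\mu,\Delta,\omega$ always stand
for the \emph{tropical} theta function, Abel map, Riemann constants and
differentials of the third kind, defined in Section~\ref{sec:flows}.

\begin{theorem}[cf.\ Theorem~\ref{thm:main}]\label{thm:intro}
Let $\wt(t)$ be positive Puiseux edge weights satisfying
Assumption~\ref{ass:generic}, and let $\wt^\dagger=\val\wt(t)$. Let
$\wg_1+\dots+\wg_r$ be a lift to $\Gt$ of a cycle $\gamma$ in $G$. If the lift
is closed, then
\[
[\wt^\dagger](\gamma)=\sum_{j=1}^r\wtF(\wg_j).
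\]
Otherwise the same identity holds after adding the explicit endpoint term
in~\eqref{eq:main}.
\end{theorem}

This is \cite[Theorems~1.1 and~6.1]{Geo}, under the same genericity assumption.
One point of the statement needs comment. In~\cite{Geo} the identity is written
for all cycles, with no endpoint term. It has to be read on $\Gt$, that is, as
a statement about face weights, which is also the scope of Fock's theorem
in~\cite{Fock}. For homologically nontrivial cycles the endpoint term cannot
be omitted (Remark~\ref{rem:term}). With it, Theorem~\ref{thm:intro} recovers
the whole gauge class on the torus.

Flows also give a direct proof of the other result of~\cite{Geo}, for graphs
that need not come from a degeneration.

\begin{theorem}[cf.\ Theorem~\ref{thm:fay}]
The tropical Fay identity of \cite[Theorem~7.2]{Geo} holds on every connected
plane metric graph.
\end{theorem}

\subsection{Organization of the paper}

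Section~\ref{sec:dimers} states the classical facts we use.
Section~\ref{sec:flows} contains steps~(1) and~(3), and
Section~\ref{sec:degeneration} contains the specialization of rational
functions and step~(2). The main theorem follows in Section~\ref{sec:main}.
Section~\ref{sec:fay}, on Fay's identity, is not needed for it.

\section{Dimer spectral data and the Kasteleyn kernel}\label{sec:dimers}

\subsection{Zig-zag paths and wedges}

Let $G$ be a bipartite graph on the torus whose faces are disks. Orient its
edges from black to white. The gauge class $[\wt]$ of positive edge weights is
the function $\sum n_\be\be\mapsto\prod\wt(\be)^{n_\be}$ on cycles. For
tropical weights the product becomes the sum $\sum n_\be\wt^\dagger(\be)$.

A \emph{zig-zag path} takes the sharpest left turn at each white vertex and the
sharpest right turn at each black one. Let $Z$ be the set of zig-zag paths of
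$G$. We assume $G$ is \emph{minimal}: zig-zag paths of $\Gt$ are neither closed
nor self-intersecting, and no two of them traverse a pair of edges in the same
order. The elements of $Z$ that turn at the different corners of a vertex are
then distinct; see \cite[\S4]{IU}.

Fix a white vertex $\bw_0$ of $\Gt$. The \emph{discrete Abel map} $\dam$ sends
vertices and faces of $\Gt$ to $\Z^Z$. It is determined by $\dam(\bw_0)=0$ and
the rules $\dam(\bb)=\dam(\bface)+\alpha$ and $\dam(\bw)=\dam(\bface)-\alpha$,
where $\alpha$ turns at the corner of $\bface$ at the black vertex $\bb$,
respectively the white vertex $\bw$.

A \emph{wedge} is a chain $\wg=\be_+-\be_-$, where $\be_\pm=\bb\bw_\pm$ are the
two edges of a corner at a black vertex of $\Gt$. Let $\alpha$ be the zig-zag
path turning at that corner, $\beta_\pm$ the other zig-zag path through
$\be_\pm$, and $\bface_\pm$ the face across $\be_\pm$ from the corner. Then
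\begin{equation}\label{eq:abel}
\dam(\bface_\pm)=\dam(\bw_\pm)+\alpha,\qquad
\dam(\bw_-)-\dam(\bw_+)=\beta_+-\beta_-.
\end{equation}

\subsection{The spectral transform}

Choose a fundamental domain containing $\bw_0$. For an edge $\be$, let
$[\be]\in\Z^2$ be the translation from the domain containing the black end of a
lift of $\be$ to the domain containing its white end. With Kasteleyn signs
$\kappa(\be)=\pm1$ and $\bm z\in(\CC^\times)^2$, put
\[
\mathsf K_{\bw\bb}(\bm z)=\sum_{\be=\bb\bw}\kappa(\be)\wt(\be)\bm z^{[\be]},
\qquad P=\det\mathsf K,
\]
and let $\mathsf Q$ be the adjugate of $\mathsf K$. The spectral transform of
$[\wt]$ consists of three objects.
\begin{itemize}
\item The \emph{spectral curve} $\Sigma$ is the closure of $\{P=0\}$ in the
toric surface of the Newton polygon $N$ of $P$.
\item The divisor $D$ is the common zero locus on $\{P=0\}$ of the
$\bw_0$-column of $\mathsf Q$.
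\item The \emph{angle map} matches $\alpha\in Z$ with the point at infinity of
$\Sigma$, on the side of $N$ with direction $[\alpha]$, at which
$[\wt](\alpha)\bm z^{[\alpha]}=\pm1$. We call this point $\alpha$ as well.
\end{itemize}

If $\Sigma$ is smooth, then $\mathsf Q$ has rank one on it. Using any row $\bb$
that is not identically zero on $\Sigma$, define rational functions indexed by
the white vertices of $\Gt$:
\[
\psi_{\bw+m}=\bm z^m\,\mathsf Q_{\bb\bw}/\mathsf Q_{\bb\bw_0}
\qquad(\bw\text{ in the fundamental domain},\ m\in\Z^2).
\]

\begin{theorem}\label{thm:classical}
Suppose that the weights are positive and that $\Sigma$ is smooth of genus $g$
and transverse to the toric boundary.
\begin{enumerate}
\item[(a)] \textup{(\cite{KOS,KO})} The map
$\Log\bm z=(\log|z_1|,\log|z_2|)$ is at most two-to-one on $\{P=0\}$. The real
locus of $\Sigma$ consists of $g+1$ circles, called ovals. One of them, the
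outer oval, contains all points at infinity.
\item[(b)] \textup{(\cite[\S4]{Fock}, \cite[\S3.2]{KO},
\cite[\S\S3.4, 4.3]{BCT})} Call a divisor standard if it consists of one point
on each of the other $g$ ovals. There are standard divisors $D_\bw$, with
$D_{\bw_0}=D$, such that
\begin{equation}\label{eq:div}
\dv\psi_\bw=D_\bw-D+\dam(\bw).
\end{equation}
\end{enumerate}
\end{theorem}

In the references, part~(b) appears as an explicit formula for the kernel of
$\mathsf K$. Up to gauge and a common factor, its $\bw$-entry is a Riemann
theta function with zero divisor $D_\bw$, times a product of prime forms with
divisor $\dam(\bw)$. We need only the divisors.

Since $\mathsf Q\mathsf K=0$ on $\Sigma$, we have
$\sum_{\be=\bb\bw}\kappa(\be)\wt(\be)\psi_\bw=0$ at each black vertex $\bb$ of
$\Gt$. For $\be=\bb\bw$, the divisor $\dam(\bb)-\dam(\bw)$ is the sum of the two
zig-zag paths through $\be$. So, given a wedge at $\bb$, \eqref{eq:div} shows
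that the terms of lowest order at $\alpha$ are exactly those of $\be_+$ and
$\be_-$. They must cancel, whence
\begin{equation}\label{eq:wedge}
\frac{\wt(\be_+)}{\wt(\be_-)}=\pm\frac{\psi_{\bw_-}}{\psi_{\bw_+}}(\alpha).
\end{equation}
This is the form of Fock's formula that we will tropicalize.

\section{Tropical theta functions and flows}\label{sec:flows}

\subsection{Tropical Abel map and theta function}\label{sec:defs}

Let $\Gamma$ be a finite connected graph with edge lengths $\ell(e)>0$ and
vertex genera $g_v\in\Z_{\ge0}$. Its genus is $g=b_1(\Gamma)+\sum_vg_v$. A
\emph{divisor} is an integer combination of vertices. A \emph{chain} is a real
combination of oriented edges, where reversing an edge changes its sign. For an
edge $e$ from $e^-$ to $e^+$ put $\partial e=e^+-e^-$. Chains carry the inner
product $\ip{c}{c'}=\sum_e\ell(e)c(e)c'(e)$.

Fix a base vertex $v_0$, a spanning tree $T$, and an orientation of each edge
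$e\notin T$. Let $\tau_v$ be the path in $T$ from $v_0$ to $v$, and define
$\tau_A$ for divisors $A$ by linearity. The cycles
$B_e=\tau_{e^-}+e-\tau_{e^+}$, $e\notin T$, form a basis of $H_1(\Gamma,\Z)$.
With $e,e'$ ranging over edges outside $T$, set
\begin{gather*}
\Pi_{ee'}=\ip{B_e}{B_{e'}},\qquad
\mu(A)_e=\ip{\tau_A}{B_e},\qquad
\int_x^y\omega_{b-a}=\ip{\tau_{y-x}}{\tau_{b-a}},\\
\theta(\xi)=\max_{n\in\Z^{b_1(\Gamma)}}
\bigl(-\tfrac12\,n\cdot\Pi n-n\cdot\xi\bigr),\qquad
\Delta_e=-\tfrac12\Pi_{ee}+\sum_vg_v\,\mu(v)_e+\sum_{e'\ne e}\mu({e'}^{+})_e.
\end{gather*}

These are the objects of \cite[\S\S5, 6.2]{Geo}, where integrals are taken in
the tree obtained by cutting each $e'\notin T$ at its midpoint. The last sum
there runs on from ${e'}^{+}$ to the cut, which adds nothing because $B_e$
avoids $e'$. To treat points inside edges, we subdivide $\Gamma$ by vertices of
genus $0$, and leave out of the tree one piece of each $e'\notin T$ that
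contains the cut. This changes none of the quantities above.

\subsection{Energy}

Let $K=\sum_v(2g_v-2+\deg v)\,v$. For a divisor $Y$ of degree $g-1$, let
$\Fl(Y)$ be the set of chains $c$ with all coefficients in $\frac12+\Z$ and
with $\partial c=Y-\frac12K$. Define
\[
\En(Y)=\min_{c\in\Fl(Y)}\tfrac12\|c\|^2.
\]

\begin{lemma}\label{lem:square}
The sets $\Fl(Y)$ are nonempty, and there is a chain $\delta$, independent of
$Y$, such that
\[
\theta(\Delta-\mu(Y))=\tfrac12\|\tau_Y-\delta\|^2-\En(Y).
\]
\end{lemma}

\begin{proof}
Orient $T$ away from $v_0$, let $o$ be the sum of all edges of $\Gamma$, and
put
\[
\delta=\sum_vg_v\tau_v+\sum_{e\notin T}\tau_{e^+}-\tfrac12o.
\]
We have $\frac12\partial e=e^+-\frac12(e^++e^-)$, and each vertex other than
$v_0$ is the head of exactly one edge of $T$. Therefore
\[
\tfrac12\partial o=\sum_{e\notin T}e^+-v_0+\sum_v(1-\tfrac12\deg v)\,v,
\qquad\text{so}\qquad \partial\delta=\tfrac12K-(g-1)v_0.
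\]
Thus $\tau_Y-\delta\in\Fl(Y)$, and $\Fl(Y)$ consists of the chains
$c=\tau_Y-\delta-\sum n_eB_e$ with $n_e\in\Z$.

The cycle $B_e$ runs against $o$ exactly on the edges it shares with
$\tau_{e^+}$, whose total length is $-\mu(e^+)_e$. Hence
$\ip{o}{B_e}=\Pi_{ee}+2\mu(e^+)_e$, and so $\ip{\delta}{B_e}=\Delta_e$. It
follows that
\[
\tfrac12\|c\|^2=\tfrac12\|\tau_Y-\delta\|^2+n\cdot(\Delta-\mu(Y))
+\tfrac12\,n\cdot\Pi n.
\]
Now minimize over $n$.
\end{proof}

\subsection{Path reversal}

Call a set $W$ of vertices a \emph{shore} if $W$ and its complement $W^c$ both
induce nonempty connected subgraphs. Let $g(W)$ be the genus of the subgraph
induced by $W$, vertex genera included. Write $A(W)$ for the sum of the
coefficients of $A$ over $W$. If $k$ edges join $W$ to $W^c$, then counting
edges and vertices gives
\begin{equation}\label{eq:shore}
\tfrac12K(W)=g(W)-1+\tfrac k2,\qquad g+1=g(W)+g(W^c)+k.
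\end{equation}

\begin{lemma}\label{lem:reverse}
Let $A$ be a divisor of degree $g$ and $x$ a vertex. Suppose that
$A(W)\ge g(W)$ for every shore $W$ not containing $x$. Then
$\En(A-y)\le\En(A-x)$ for every vertex $y$.
\end{lemma}

\begin{proof}
Take a minimizer $c\in\Fl(A-x)$ and orient every edge so that
$c(e)\ge\frac12$. Let $U$ be the set of vertices reachable from $x$ by directed
paths. Suppose $U^c$ is nonempty, and let $W$ be a connected component of it.
Then $W$ is a shore, because $U$ is connected and every other component of
$U^c$ is attached to $U$. Each of the $k$ edges between $W$ and $W^c$ has an end
in $U$, so it points out of $W$. By~\eqref{eq:shore},
\[
-\tfrac k2\ \ge\ (\partial c)(W)=A(W)-g(W)+1-\tfrac k2,
\]
contrary to the hypothesis. So there is a simple directed path $p$ from $x$ to
$y$. Then $c-p\in\Fl(A-y)$, and $\|c-p\|\le\|c\|$ since $|c(e)-1|\le c(e)$.
\end{proof}

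\section{Degeneration of the spectral data}\label{sec:degeneration}

\subsection{The tropical spectral curve}

From now on the weights $\wt(t)$ are \emph{positive Puiseux series}: real
Puiseux series in $t^{-1}$ that converge for large $t$ and have positive
leading coefficient. We write $\val$ for the leading exponent of $t$.

If $P=\sum c_m(t)\bm z^m$, the \emph{embedded tropical spectral curve} is the
corner locus of $\bm x\mapsto\max_m(\val c_m+m\cdot\bm x)$. A vertex $v$ of it
has a position $\pi(v)\in\R^2$ and is dual to a polygon $v^*$ in a subdivision
of $N$. The leading part of $P(t^{\pi(v)}\bm z)$ defines a curve $\Sigma_v$ in
the toric surface of $v^*$.

\begin{assumption}[{\cite[Assumption~4.1]{Geo}}]\label{ass:generic}
The curves $\Sigma_v$ are smooth and meet their toric boundaries transversally.
\end{assumption}

The \emph{abstract tropical curve} $\Sigma^\dagger$ has the same vertices. The
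genus $g_v$ is the number of interior lattice points of $v^*$, which is the
genus of the connected curve $\Sigma_v$. A bounded edge of lattice length
$\ell$, whose dual has lattice length $k$, contributes $k$ parallel edges of
length $\ell$. Unbounded edges are dropped.

\subsection{A smooth real model}\label{sec:model}

Substituting $t^M$ for $t$ multiplies valuations, positions and lengths by $M$,
and so multiplies every term of Theorem~\ref{thm:main} by $M$. We may therefore
assume that the weights are meromorphic in $s=t^{-1}$ and that all $\pi(v)$ lie
in $\Z^2$.

The embedded tropical curve defines a degeneration of the toric surface of $N$
to the union of the toric surfaces of the $v^*$; see \cite[\S6.6]{MS}. The
torus of the component $v^*$ has coordinates $t^{-\pi(v)}\bm z$. The double
curve given by a bounded edge of lattice length $\ell$ has the chart
$\{u_1u_2=s^\ell,\ u_3\ne0\}$, where the $u_i$ are monomials in $\bm z$ and
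$s$. The closure of the family $\Sigma(t)$ is proper over a small $s$-disk and
has special fiber $\bigcup_v\Sigma_v$. Assumption~\ref{ass:generic} and the
implicit function theorem give the following local description.
\begin{itemize}
\item Away from the double curves, the family is smooth over the disk and its
fibers are transverse to the toric boundary. So the points $\alpha(t)$ tend to
distinct smooth points of the special fiber.
\item Near each of its points on a double curve, the family is a graph
$u_3=u_3(u_1,u_2,s)$ over $\{u_1u_2=s^\ell\}$. These points are the nodes of
the special fiber, one for each edge of $\Sigma^\dagger$.
\end{itemize}
In particular, Theorem~\ref{thm:classical} applies for large $t$, and
$\Sigma(t)$ has the same genus $g$ as $\Sigma^\dagger$.

Every node is real. Otherwise, for small $s>0$, the circle
$|u_1|=s^{\ell/2}$ near the node would be disjoint from its conjugate. The map
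$\Log$ sends this circle into a line, so it identifies two of its points.
Together with their conjugates, these give four points with the same image,
contradicting Theorem~\ref{thm:classical}(a).

Resolve each point $u_1u_2=s^\ell$ by the usual chain of $\ell-1$ rational
curves. We obtain a smooth surface $\X$ with a complex conjugation. Its special
fiber $\bigcup_vC_v$ is reduced, and each node has real local coordinates in
which $u_1u_2=s$. The dual graph $\Gamma$ is $\Sigma^\dagger$ subdivided into
edges of length $1$.

Since $D_{\bw+m}=D_\bw$, the divisors $D_\bw(t)$ involve finitely many points.
These points and the $\alpha(t)$ are algebraic over the weights, so for
suitable $M$ they are meromorphic in $s$. Each such point $p$ then extends to a
section of $\X$, which meets exactly one component $C_v$, transversally. Put
$p^\dagger=v$. This defines $D^\dagger$, $D_\bw^\dagger$, $\alpha^\dagger$ and
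$\dam^\dagger$. It agrees with \cite[\S6.3]{Geo}: a point tending to a smooth
point of $\Sigma_v$ goes to $v$, and a point tending to a node with
$\ord_su_1=j$ goes to the point at distance $j$ along the corresponding edge.

\subsection{Specialization of the kernel}

The $\psi_\bw$ are rational in $\bm z$ and the weights, so they are meromorphic
functions on $\X$. Define
\[
F_\bw(v)=-\ord_{C_v}\psi_\bw,\qquad
dF_\bw=\sum_e\bigl(F_\bw(e^+)-F_\bw(e^-)\bigr)e.
\]
At a vertex $v$ of $\Sigma^\dagger$ the coordinates $t^{-\pi(v)}\bm z$ have
order $0$ along $C_v$, so
\begin{equation}\label{eq:shift}
F_{\bw+m}(v)=F_\bw(v)+m\cdot\pi(v).
\end{equation}

\begin{lemma}\label{lem:special}
For every white vertex and every wedge of $\Gt$:
\begin{enumerate}
\item[(a)] $\partial\,dF_\bw=D^\dagger-\dam^\dagger(\bw)-D_\bw^\dagger$;
\item[(b)] $\wt^\dagger(\be_+)-\wt^\dagger(\be_-)
=F_{\bw_-}(\alpha^\dagger)-F_{\bw_+}(\alpha^\dagger)$.
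\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $H=D_\bw-D+\dam(\bw)$, viewed as a sum of sections. By~\eqref{eq:div},
the function $s^{F_\bw(v)}\psi_\bw$ has divisor
$H+\sum_{v'}(F_\bw(v)-F_\bw(v'))C_{v'}$ on $\X$. It restricts to a nonzero
meromorphic function on $C_v$, whose divisor has degree $0$. That degree is
$H^\dagger(v)+(\partial\,dF_\bw)(v)$.

(b) Let $q$ be the limit of $\alpha(t)$. No other point at infinity tends to
$q$. In real local coordinates $(u,s)$ at $q$, the nearby real points of
$\Sigma(t)$ form an interval. This interval contains $\alpha(t)$, so it lies on
the outer oval. Hence no point of a standard divisor tends to $q$ either.
By~\eqref{eq:wedge}, $\alpha$ itself is not a zero or pole of
$\psi_{\bw_-}/\psi_{\bw_+}$. Therefore
\[
s^{F_{\bw_-}(\alpha^\dagger)-F_{\bw_+}(\alpha^\dagger)}\,
\psi_{\bw_-}/\psi_{\bw_+}
\]
has no zeros or poles near $q$. Evaluate it at $\alpha(t)$ and
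use~\eqref{eq:wedge}.
\end{proof}

\subsection{Counting ovals}

Recall Harnack's inequality: an orientation-reversing involution of a closed
connected oriented surface of genus $h$ fixes at most $h+1$ circles.

\begin{lemma}\label{lem:ovals}
If $W$ is a shore of $\Gamma$ and $\alpha^\dagger\notin W$ for some
$\alpha\in Z$, then $D_\bw^\dagger(W)\ge g(W)$ for every $\bw$.
\end{lemma}

\begin{proof}
Take $s>0$ small. Cut $\Sigma(t)$ along the circles $|u_1|=\sqrt s$ at the
$k\ge1$ nodes between $W$ and $W^c$. This gives two connected,
conjugation-invariant surfaces $S$ and $S'$, of genera $g(W)$ and $g(W^c)$.

The real locus crosses each of the $k$ circles twice. An oval that passes from
$S$ to $S'$ must also return, so at most $k$ ovals meet the circles. Now cap off
$S'$ with disks, extending conjugation by reflections. At least one fixed
circle runs through a cap, so by Harnack's inequality at most $g(W^c)$ ovals
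lie inside $S'$. By~\eqref{eq:shore}, at least $g+1-k-g(W^c)=g(W)$ ovals lie
inside $S$.

None of these is the outer oval, since $\alpha(t)\in S'$. So each carries a
point of $D_\bw(t)$, and these points tropicalize into $W$.
\end{proof}

\section{Tropicalization of Fock's formula}\label{sec:main}

For a white vertex $\bw$ of $\Gt$ and a vertex $x$ of $\Gamma$, put
\[
\Psi_\bw(x)=\theta\bigl(\mu(\dam^\dagger(\bw)+x-D^\dagger)+\Delta\bigr)
-\ip{\tau_x}{\tau_{\dam^\dagger(\bw)}}.
\]
By~\eqref{eq:abel}, the definition~\eqref{eq:fock} reads
\begin{equation}\label{eq:Psi}
\wtF(\wg)=\Psi_{\bw_-}(\alpha^\dagger)-\Psi_{\bw_+}(\alpha^\dagger).
\end{equation}
Let $Z^\dagger=\{\alpha^\dagger:\alpha\in Z\}$.

\begin{theorem}\label{thm:main}
Let $\wt(t)$ be positive Puiseux edge weights satisfying
Assumption~\ref{ass:generic}. Let $\wg_1+\dots+\wg_r$ be a sum of wedges in
$\Gt$ that runs from a white vertex $\bw$ to its translate $\bw+m$, and let
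$\gamma$ be its image in $G$. Then, for any $x\in Z^\dagger$,
\begin{equation}\label{eq:main}
[\wt^\dagger](\gamma)=\sum_{j=1}^r\wtF(\wg_j)
+\bigl(\Psi_{\bw+m}(x)-\Psi_\bw(x)-m\cdot\pi(x)\bigr).
\end{equation}
The endpoint term in parentheses vanishes when $m=0$.
\end{theorem}

\begin{proof}
Let $\bw$ range over the white vertices of $\Gt$ and $x$ over $Z^\dagger$.
Write $\equiv$ for equality up to the sum of a function of $\bw$ alone and a
function of $x$ alone. We show that $F_\bw(x)\equiv\Psi_\bw(x)$.

Put $Y=D^\dagger-\dam^\dagger(\bw)-x$. By Lemma~\ref{lem:square},
\[
\Psi_\bw(x)=\tfrac12\|\tau_{D^\dagger}-\delta-\tau_{\dam^\dagger(\bw)}-\tau_x\|^2
-\ip{\tau_x}{\tau_{\dam^\dagger(\bw)}}-\En(Y)\ \equiv\ -\En(Y),
\]
since the one term of the square that involves both $\bw$ and $x$ cancels.

The chain $dF_\bw$ is integral, so by Lemma~\ref{lem:special}(a) the map
$c\mapsto c-dF_\bw$ is a bijection from $\Fl(Y)$ to $\Fl(D_\bw^\dagger-x)$.
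Extend $F_\bw$ linearly to combinations of vertices. As all edges have length
$1$, we have $\ip{c}{dF_\bw}=F_\bw(\partial c)$. The bijection therefore changes
$\frac12\|c\|^2$ by $\frac12\|dF_\bw\|^2-F_\bw(Y-\frac12K)$, which does not
depend on $c$. Hence
\[
\En(D_\bw^\dagger-x)\ \equiv\ \En(Y)+F_\bw(x).
\]
By Lemmas~\ref{lem:ovals} and~\ref{lem:reverse}, every $x\in Z^\dagger$
minimizes $y\mapsto\En(D_\bw^\dagger-y)$. So the left side depends on $\bw$
alone, and $F_\bw(x)\equiv-\En(Y)\equiv\Psi_\bw(x)$.

Write $F_\bw(x)=\Psi_\bw(x)+a_\bw+b_x$. Lemma~\ref{lem:special}(b)
and~\eqref{eq:Psi} give, for every wedge,
\[
\wt^\dagger(\be_+)-\wt^\dagger(\be_-)=\wtF(\wg)+a_{\bw_-}-a_{\bw_+}.
\]
Summing, we get $[\wt^\dagger](\gamma)=\sum_j\wtF(\wg_j)+a_\bw-a_{\bw+m}$.
By~\eqref{eq:shift}, $a_\bw-a_{\bw+m}$ is the endpoint term.
\end{proof}

\begin{remark}\label{rem:term}
Let $h\in\Z^2$ and multiply each $\wt(\be)$ by $t^{[\be]\cdot h}$. This
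translates the embedded tropical curve by $-h$. The abstract curve, its divisor
and its angles do not change, so neither do the weights~\eqref{eq:fock}. But
$[\wt^\dagger](\gamma)$ increases by $m\cdot h$. Thus for $m\neq0$ a correct
formula must involve the position of the embedded curve, as~\eqref{eq:main}
does.
\end{remark}

\begin{example}
In \cite[Example~6.2]{Geo}, $\Sigma^\dagger$ is a circle with $\Pi=8$,
$\Delta=-4$ and $\mu(D^\dagger)=-5$. Its vertices $v_0,v_1,v_3,v_4$ have
positions $(-2,1),(-1,0),(1,0),(2,1)$. The vertex $v_j$ lies at distance $j$
from $v_0$ along $T$, and $\mu(v_j)=-j$. For $m=(1,0)$ we have
$\dam^\dagger(\bw_0+m)=2v_0-2v_4$. At the four vertices, $\Psi_{\bw_0}$ vanishes
and $\Psi_{\bw_0+m}$ takes the values $5,6,8,9$. The endpoint term is therefore
$7$ for each choice of $x$.

Let $\gamma$ be the horizontal zig-zag path from $\bw_0$ to $\bw_0+m$. Its
tropical angle is $v_3$, so by~\eqref{eq:Psi} its wedge weights sum to $-8$.
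Theorem~\ref{thm:main} gives $[\wt^\dagger](\gamma)=-8+7=-1$, and the weight of
this cycle is indeed $t^{-1}$.
\end{example}

\section{The tropical trisecant identity}\label{sec:fay}

Tropical forms of Fay's identity were found by Inoue--Takenawa~\cite{IT} and
Inoue--Iwao~\cite{II}. The form below is George's, who derived it for tropical
spectral curves as a limit of the classical identity. Our proof exchanges a
path between two flows, a method used for tropical Pl\"ucker relations by
Danilov--Karzanov--Koshevoy~\cite{DKK}.

\begin{theorem}\label{thm:fay}
Let $\Gamma$ be as in Section~\ref{sec:defs} and embedded in the plane. Let
$\zeta_1,\zeta_3,\zeta_2,\zeta_4$ be vertices, not necessarily distinct, in
cyclic order around the outer face. Put $\eta_{ij}=\mu(\zeta_j-\zeta_i)$. Then,
for all $\xi\in\R^{b_1(\Gamma)}$,
\[
\theta(\xi)+\theta(\xi+\eta_{13}+\eta_{24})
=\max_{\{i,j\}=\{1,2\}}\Bigl(\theta(\xi+\eta_{i3})+\theta(\xi+\eta_{j4})
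-\int_{\zeta_i}^{\zeta_3}\omega_{\zeta_j-\zeta_4}\Bigr).
\]
\end{theorem}

\begin{proof}
Choose a chain $c$ with $\ip{c}{B_e}=\xi_e$. For a divisor $A$ of degree $0$,
let $R(A)$ be the minimum of $\frac12\|c+u\|^2$ over integral chains $u$ with
$\partial u=A$. Completing the square gives
$\theta(\xi+\mu(A))=\frac12\|c+\tau_A\|^2-R(A)$. After this substitution the
squares cancel against the integral, and the claim becomes
\begin{equation}\label{eq:R}
R(0)+R(\zeta_3+\zeta_4-\zeta_1-\zeta_2)
=\min_{\{i,j\}=\{1,2\}}\bigl(R(\zeta_3-\zeta_i)+R(\zeta_4-\zeta_j)\bigr).
\end{equation}
Given integral chains $u,u'$, call a simple path $p$ \emph{positive} if
$u'-u\ge1$ along it; paths of length zero are allowed. Replacing $(u,u')$ by
$(u+p,u'-p)$ then changes $\frac12\|c+u\|^2+\frac12\|c+u'\|^2$ by
$-\ip{p}{u'-u-p}\le0$.

Let $u,u'$ attain the two minima on the left of~\eqref{eq:R}. Decomposing the
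flow $u'-u$ into paths and cycles gives a positive path from $\zeta_1$ or
$\zeta_2$ to $\zeta_3$. Exchanging it proves $\ge$.

Now let $u,u'$ attain $R(\zeta_3-\zeta_i)$ and $R(\zeta_4-\zeta_j)$. The
decomposition gives positive paths matching $\zeta_3,\zeta_j$ with
$\zeta_i,\zeta_4$. If they run from $\zeta_3$ to $\zeta_4$ and from $\zeta_j$ to
$\zeta_i$, they share a vertex by planarity. So in either case there is a
positive path from $\zeta_3$ to $\zeta_i$. Exchanging it proves $\le$.
\end{proof}

\begin{thebibliography}{ABKS14}

\bibitem[ABKS14]{ABKS}
Y.~An, M.~Baker, G.~Kuperberg and F.~Shokrieh,
\emph{Canonical representatives for divisor classes on tropical curves and the
matrix-tree theorem}, Forum Math. Sigma \textbf{2} (2014), e24.

\bibitem[Bac17]{Backman}
S.~Backman, \emph{Riemann--Roch theory for graph orientations},
Adv. Math. \textbf{309} (2017), 655--691.

\bibitem[Bak08]{Baker}
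M.~Baker, \emph{Specialization of linear systems from curves to graphs},
Algebra Number Theory \textbf{2} (2008), 613--653.

\bibitem[BCdT23]{BCT}
C.~Boutillier, D.~Cimasoni and B.~de~Tili\`ere,
\emph{Minimal bipartite dimers and higher genus Harnack curves},
Probab. Math. Phys. \textbf{4} (2023), 151--208.

\bibitem[DKK12]{DKK}
V.~I. Danilov, A.~V. Karzanov and G.~A. Koshevoy,
\emph{Planar flows and quadratic relations over semirings},
J. Algebraic Combin. \textbf{36} (2012), 441--474.

\bibitem[Foc15]{Fock}
V.~V. Fock, \emph{Inverse spectral problem for GK integrable system},
arXiv:1503.00289 (2015).

\bibitem[Geo26]{Geo}
T.~George, \emph{Tropicalization of Fock's inverse spectral transform},
arXiv:2609.06241 (2026).

\bibitem[GK13]{GK}
A.~B. Goncharov and R.~Kenyon, \emph{Dimers and cluster integrable systems},
Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{46} (2013), 747--813.

\bibitem[HN20]{HN}
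X.~Hu and C.~Norton,
\emph{General variational formulas for Abelian differentials},
Int. Math. Res. Not. IMRN (2020), no.~12, 3540--3581.

\bibitem[II11]{II}
R.~Inoue and S.~Iwao, \emph{Tropical spectral curves, Fay's trisecant identity,
and generalized ultradiscrete Toda lattice}, in New trends in quantum
integrable systems, World Scientific, 2011, 101--116.

\bibitem[IT09]{IT}
R.~Inoue and T.~Takenawa, \emph{A tropical analogue of Fay's trisecant identity
and the ultra-discrete periodic Toda lattice},
Comm. Math. Phys. \textbf{289} (2009), 995--1021.

\bibitem[IU11]{IU}
A.~Ishii and K.~Ueda, \emph{A note on consistency conditions on dimer models},
RIMS K\^oky\^uroku Bessatsu \textbf{B24} (2011), 143--164.

\bibitem[Iwa10]{Iwao}
S.~Iwao, \emph{Integration over tropical plane curves and ultradiscretization},
Int. Math. Res. Not. IMRN (2010), no.~1, 112--148.

\bibitem[KO06]{KO}
R.~Kenyon and A.~Okounkov, \emph{Planar dimers and Harnack curves},
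Duke Math. J. \textbf{131} (2006), 499--524.

\bibitem[KOS06]{KOS}
R.~Kenyon, A.~Okounkov and S.~Sheffield, \emph{Dimers and amoebae},
Ann. of Math. (2) \textbf{163} (2006), 1019--1056.

\bibitem[MS15]{MS}
D.~Maclagan and B.~Sturmfels, \emph{Introduction to tropical geometry},
Grad. Stud. Math. \textbf{161}, Amer. Math. Soc., 2015.

\bibitem[MZ08]{MZ}
G.~Mikhalkin and I.~Zharkov,
\emph{Tropical curves, their Jacobians and theta functions},
in Curves and abelian varieties, Contemp. Math. \textbf{465},
Amer. Math. Soc., 2008, 203--230.

\end{thebibliography}

\end{document}
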